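# Dimension-free maximal $L^p$ regularity for Kolmogorov operators with arbitrary Lévy noise and arbitrary linear drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Menozzi and Priola proved $L^p$ estimates for $L+Ax\cdot\nabla$ when $L$ is a symmetric stable generator and $A$ is a nilpotent matrix compatible with dilations. We prove such estimates for every Lévy generator $L$ and every real matrix $A$. The generator may be nonsymmetric and only measurable in time, and the norms may be mixed and weighted in time. We find the optimal gain of regularity, through a necessary and sufficient condition on symbols. The constant is independent of the dimension and of the Lévy measure, and it depends on $A$ only through the degree of its minimal polynomial.

## 1. Introduction

### 1.1. Known results

Put $D=-i\nabla$ and $\alpha_j=\alpha/(1+j\alpha)$, where $0<\alpha\le2$. The main theorem of Huang, Menozzi and Priola [HMP] is
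$$\big\||D_{x_{j+1}}|^{\alpha_j}v\big\|_p\le C\,\|Lv+Ax\cdot\nabla v\|_p,\qquad 0\le j<n,\quad 1<p<\infty. \tag{1}$$
Here $x=(x_1,\dots,x_n)$, and $L$ is a nondegenerate symmetric $\alpha$-stable generator in $x_1$. The only nonzero blocks of $A$ are surjective blocks $A_{j+1,j}$. The constant depends on the dimensions and on $\alpha$. General matrices are left there for further research.

The best related results that I know are the following.

* **General $A$.** For $\alpha=2$, $L^p$ estimates in the nondegenerate directions are in [BCLP]. For fractional Laplacians, subelliptic estimates in $L^2$ are in [AB, Al]. Marino, Menozzi and Priola [MMP1, §4] note that, for a general matrix satisfying the Kalman condition, the $L^p$ estimates in the degenerate directions had not been proved even for $\alpha=2$. They show that the known estimates are stable under second-order perturbations [MMP1, MMP2].
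* **Kinetic and chain structures.** Chen and Zhang treat kinetic operators with time-dependent stable-like noise [CZ1] and local chains [CZ2]. For fractional kinetic equations, mixed norms and time weights are treated in [NZ], variable densities in [Ni], and a scale of Sobolev spaces in [AN]. Mixed spatial norms for the local kinetic equation are in [DY, Hi].
* **$A=0$.** Following earlier work such as [Z], Dong and Ryu [DR] prove $L^p$ estimates for singular time-measurable Lévy measures satisfying upper and lower bounds of a fixed order. Their weighted mixed-norm theorem, which also allows spatial weights, is for dimension one and order greater than one. Dimension-free bounds are known for the heat equation [KP] and for multipliers obtained by modulating a Lévy measure [BB].

### 1.2. Setting

A *Lévy symbol* on $\mathbb R^N$ is a continuous negative definite function, that is, a function
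$$\psi(\xi)=c-ib\cdot\xi+Q\xi\cdot\xi+\int\big(1-e^{iy\cdot\xi}+iy\cdot\xi\,1_{|y|\le1}\big)\,\nu(dy) \tag{2}$$
with $c\ge0$, $b\in\mathbb R^N$, $Q\ge0$ and $\int(1\wedge|y|^2)\,d\nu<\infty$. The operator $-\psi(D)$ generates a Lévy process killed at rate $c=\psi(0)$.

Families of symbols are always Borel in $(t,\xi)$. A family $(\psi_t)_{t\in\mathbb R}$ of Lévy symbols is *admissible* if $t\mapsto\sup_{|\xi|\le1}|\psi_t(\xi)|$ is locally integrable. We write $\chi\in\mathcal P_l$ if $\chi_t=\chi_t^{(1)}\cdots\chi_t^{(l)}$ is a product of $l$ families of Lévy symbols. Every positive power of a Lévy symbol is such a product, and so is $\xi_i\xi_j$.

Let $\mathbb R^N=\mathbb R^{N_1}\times\dots\times\mathbb R^{N_J}$, let $p_1,\dots,p_J,q\in(1,\infty)$, and let $w$ be a Muckenhoupt $A_q$ weight on $\mathbb R$ with characteristic $[w]$. Put
$$E=L^{p_1}\big(\mathbb R^{N_1};L^{p_2}(\mathbb R^{N_2};\cdots L^{p_J}(\mathbb R^{N_J}))\big),\qquad X=L^q(\mathbb R,w\,dt;E).$$
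Let $A$ be a real matrix that is block lower triangular for this splitting, and put $\tau=\sum_i\operatorname{tr}(A_{ii})/p_i$. **The main case is $J=1$: then $E=L^p(\mathbb R^N)$, $A$ is arbitrary, and $\tau=\operatorname{tr}A/p$.** Define
$$Y=\partial_t-Ax\cdot\nabla-\tau .$$
The shift $\tau$ makes the transport isometric on $E$.

Let $n$ be the degree of the minimal polynomial of $A$. Let $\rho$ be the spectral radius of $A$, and let $\omega=\max\{|\operatorname{Re}\mu|:\mu\in\operatorname{spec}A\}$.

Write $\xi_t=e^{tA^*}\xi$. For a real Lévy symbol $\varphi$, define
$$F_r(\xi)=\int_{-r}^0\varphi(\xi_t)\,dt,\qquad m(\xi)=\inf\{1/r:\ r>0,\ F_r(\xi)\le1\}. \tag{3}$$
Thus $1/m(\xi)$ is the time needed to accumulate one unit of dissipation along the characteristic ending at $\xi$.

### 1.3. Results

**Theorem 1.** *Let $\varphi$ be a real Lévy symbol with $\varphi(0)\ge\omega$, and define $m$ by (3).*

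*(i) Let $(\psi_t)$ be admissible, with $\operatorname{Re}\psi_t\ge\delta\varphi$ for some $\delta\in(0,1]$. Let $\chi\in\mathcal P_l$ satisfy $|\chi_t|\le m$. Then*
$$\|\chi_t(D)u\|_X\le C\delta^{-2}\,\|Yu+\psi_t(D)u\|_X,\qquad u\in C_c^\infty(\mathbb R^{1+N}), \tag{4}$$
*where $C$ depends only on $n$, $l$, the exponents $p_i,q$, and $[w]$. The same bound holds for the mild solution of $Yu+\psi_t(D)u=f$, for every $f\in X$ vanishing near $t=-\infty$.*

*(ii) We have $\varphi\le C_nm$, and there is a real Lévy symbol $\Theta$ with $m\le\Theta^2\le C_nm$. In particular, (4) holds for $\chi=\varphi$ and for $\chi=\Theta^2$.*

*(iii) Conversely, let $\psi$ be a Lévy symbol with $\operatorname{Re}\psi=\varphi$. Let $\chi=\vartheta^a$, where $\vartheta$ is a real Lévy symbol and $a>0$. Suppose that*
$$\|\chi(D)u\|_X\le C_0\|Yu+\psi(D)u\|_X,\qquad u\in C_c^\infty(\mathbb R^{1+N}), \tag{5}$$
*for $w=1$ and one choice of exponents. Then $\chi\le C(n,a)\,C_0\,m$.*

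So, for the symbols in (iii), estimate (5) holds if and only if $\chi\lesssim m$. If the spectrum of $A$ is purely imaginary, for instance if $A$ is nilpotent, the condition $\varphi(0)\ge\omega$ is empty. Otherwise it can be met by adding $\omega$ to $\varphi$ and to $\psi_t$.

For stable lower bounds, $m$ is explicit. We write $\asymp_n$ for two-sided bounds with constants depending only on $n$.

**Proposition 2.** *Let $B$ be a real $N\times d$ matrix, $0<\alpha\le2$, $\lambda\ge\rho$, and $\varphi(\xi)=\lambda+|B^*\xi|^\alpha$. Then*
$$m(\xi)\asymp_n\lambda+\sum_{j=0}^{n-1}|B^*A^{*j}\xi|^{\alpha_j}.$$

The next statement is the direct improvement of (1). Put $V_j=\operatorname{Ran}B+\dots+\operatorname{Ran}A^jB$. The *Kalman condition* is $V_{n-1}=\mathbb R^N$.

**Corollary 3.** *Let $L=-\psi(D)$ generate any Lévy process in $\mathbb R^N$, let $A$ be any real matrix, and put $\mathcal L=L+Ax\cdot\nabla$. Let $1<p<\infty$, $\tau=\operatorname{tr}A/p$ and $v\in C_c^\infty(\mathbb R^N)$.*

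*(a) With no further assumption,*
$$\|(\operatorname{Re}\psi)(D)v\|_p\le C(n,p)\big(\|(\mathcal L+\tau)v\|_p+\omega\|v\|_p\big).$$

*(b) Suppose $\operatorname{Re}\psi(\xi)\ge\delta|B^*\xi|^\alpha-\lambda_0$, with $0<\alpha\le2$, $0<\delta\le1$ and $\lambda_0\ge0$. Then*
$$\sum_{j=0}^{n-1}\big\||B^*A^{*j}D|^{\alpha_j}v\big\|_p\le C(n,p)\,\delta^{-2}\big(\|(\mathcal L+\tau)v\|_p+(\rho+\lambda_0)\|v\|_p\big).$$

*(c) Under the assumption of (b), let $\Pi$ be the orthogonal projection onto a subspace of $V_j$, where $j<n$. Then*
$$\big\||\Pi D|^{\alpha_j}v\big\|_p\le C(A,B,p,\delta,\lambda_0)\big(\|\mathcal Lv\|_p+\|v\|_p\big).$$

*(d) If the Kalman condition holds and $\operatorname{Re}\psi(\xi)\ge\log(1+|B^*\xi|^2)$, then*
$$\|\log(1-\Delta)v\|_p\le C(A,B,p)\big(\|\mathcal Lv\|_p+\|v\|_p\big).$$

Neither the condition $\varphi(0)\ge\omega$ nor the dependence on $n$ can be dropped.

**Proposition 4.** *Let $X=L^q(\mathbb R;L^p(\mathbb R^N))$ and $\chi=\psi=|B^*\xi|^\alpha$, with $0<\alpha\le2$.*

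*(a) Assume the Kalman condition. If $A$ has an eigenvalue with positive real part, then (5) fails. In particular, when $\operatorname{tr}A=0$, estimate (5) holds if and only if $\operatorname{spec}A\subset i\mathbb R$.*

*(b) For fixed $\alpha,p,q$, no single constant in (5) works for all nilpotent $A$ and all $B$ in all dimensions.*

### 1.4. What is new

To my knowledge, the following go beyond the results in §1.1.

1. **The drift is arbitrary.** Corollary 3 settles the question on general matrices in [HMP], and gives the estimates in the degenerate directions asked about in [MMP1].
2. **The noise is arbitrary.** We assume no symmetry, scaling, density, order or nondegeneracy. For time-dependent noise we need only local integrability and a lower bound on the real part of the symbol. This generality is new already for $A=0$, where $m=\varphi$.
3. **The gain is characterized** by the condition $\chi\lesssim m$, and it is attained by $\Theta^2$.
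4. **The constants are dimension-free.** For example, on $\mathbb R\times\mathbb R^d\times\mathbb R^d$,
$$\big\||D_v|^\alpha u\big\|_p+\big\||D_x|^{\frac\alpha{1+\alpha}}u\big\|_p\le C_p\big\|(\partial_t+v\cdot\nabla_x+|D_v|^\alpha)u\big\|_p,$$
with $C_p$ independent of $d$ and of $\alpha\in(0,2]$.

We do not treat $x$-dependent noise, spatial weights or endpoint estimates.

The proof uses no kernel estimates. It interpolates between imaginary powers on $L^p$ and high real powers on $L^2$. Interpolation with imaginary powers is a known device for Schrödinger operators [ABA, KW]. Lemma 6 is a transference argument in the spirit of [CW], using random translations as in [KP]. The function $m$ is an analogue of Shen's auxiliary function [Sh]. The method applies to all Lévy symbols because of a universal reverse Hölder inequality along linear flows, Lemma 8.

## 2. Standard tools

**Lévy symbols** (see [BF, Sa]). They form a convex cone. This cone is stable under linear substitutions, and under integration in a parameter when the result is continuous. If $\psi$ is a Lévy symbol, so are $\operatorname{Re}\psi$, $1-e^{-\psi}$, $\log(1+\psi)$ and $\psi^a$ for $0<a\le1$. The operator $e^{-\psi(D)}$ is convolution with a subprobability measure. Moreover,
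$$\operatorname{Re}\psi\ge\psi(0),\qquad|\psi(\xi)|\le2(1+|\xi|^2)\sup_{|\xi'|\le1}|\psi(\xi')|. \tag{6}$$

By (2), $\psi(D)$ maps $W^{2,1}$ into $L^1$. The Bessel kernel with Fourier transform $(1+|\xi|^2)^{-2}$ belongs to $W^{2,1}$. Hence a product $\chi$ of $l$ Lévy symbols has the form
$$\chi(\xi)=(1+|\xi|^2)^{2l}\,\widehat b(\xi),\qquad b\in L^1. \tag{7}$$
In particular, $\chi(D):E\to\mathcal S'$ is well defined and continuous. The norm of $E$, extended by $+\infty$, is lower semicontinuous on $\mathcal S'$.

**Weighted inequalities.** Let $1<s<\infty$ and $w\in A_s(\mathbb R)$. The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^s(w)$. A multiplier $\mu$ on $\mathbb R$ has norm on $L^s(w)$ at most $C\sup_\sigma(|\mu(\sigma)|+|\sigma\mu'(\sigma)|)$ [Ku]. The constants depend only on $s$ and on an upper bound for $[w]$.

When these operators act in $t$ only, both bounds extend to $X$, with constants depending only on the exponents and on $[w]$. Indeed, Fubini's theorem gives the bound on $L^{p_J}(w;L^{p_J})$ for all $w\in A_{p_J}$. Rubio de Francia's extrapolation theorem [CMP] then gives it on $L^s(w;L^{p_J})$ for all $s$ and all $w\in A_s$. Repeat with $p_{J-1},\dots,p_1$. No dimension enters.

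**Interpolation.** We use Stein's theorem on analytic families of operators [St] for mixed-norm Lebesgue spaces [BP].

**The Turán–Nazarov inequality** [Na]. Let $f(t)=\sum_{i=1}^nc_ie^{\mu_it}$ with $c_i,\mu_i\in\mathbb C$. Let $I$ be an interval, and let $\Omega\subset I$ have positive measure. Then, with an absolute constant $C$,
$$\sup_I|f|\le e^{|I|\max_i|\operatorname{Re}\mu_i|}\Big(\frac{C|I|}{|\Omega|}\Big)^{n-1}\sup_\Omega|f|. \tag{8}$$

## 3. A scalar criterion for maximal regularity

There is no drift in this section. For an admissible family $(\psi_t)$, put
$$U(t,s)=\exp\Big(-\int_s^t\psi_r(D)\,dr\Big),\qquad Gf(t)=\int_{-\infty}^tU(t,s)f(s)\,ds .$$
The operators $U(t,s)$ are contractions on $E$, and $X\subset L^1_{\rm loc}(\mathbb R;E)$. So $Gf$ is defined for every $f\in X$ vanishing near $-\infty$. Let $p^*=\max_i\max(p_i,p_i')\ge2$, where $p_i'$ is the conjugate exponent.

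**Theorem 5.** *Let $\chi\in\mathcal P_l$ and $k>p^*/2$. Suppose that for some $\Lambda>0$,*
$$\big((t-s)|\chi_t(\xi)|\big)^k\exp\Big(-\int_s^t\operatorname{Re}\psi_r(\xi)\,dr\Big)\le\Lambda^k\qquad(s<t,\ \xi\in\mathbb R^N). \tag{9}$$
*Then $\|\chi_t(D)Gf\|_X\le C\Lambda\|f\|_X$ for all $f\in X$ vanishing near $-\infty$. The constant $C$ depends only on $k$, $l$, the exponents and $[w]$.*

Fix $\varepsilon>0$. For $\operatorname{Re}z>0$, define
$$\gamma_z(r)=\frac{r^{z-1}e^{-\varepsilon r}}{\Gamma(z)}1_{r>0},\qquad G_zf(t)=\int_{-\infty}^t\gamma_z(t-s)\,U(t,s)f(s)\,ds .$$

**Lemma 6.** *Let $0<\eta\le1$ and $y\in\mathbb R$. For $f\in X$ vanishing near $-\infty$,*
$$\|G_{\eta+iy}f\|_X\le C\varepsilon^{-\eta}e^{2|y|}\|f\|_X,$$
*where $C$ depends only on the exponents and $[w]$.*

*Proof.* Put $z=\eta+iy$. The Fourier transform of $\gamma_z$ is $\mu(\sigma)=(\varepsilon+i\sigma)^{-z}$, and
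$$|\mu(\sigma)|+|\sigma\mu'(\sigma)|\le\varepsilon^{-\eta}(1+|z|)e^{\pi|y|/2}.$$
By §2, convolution in time with $\gamma_z$ has norm at most $C\varepsilon^{-\eta}e^{2|y|}$ on $X$.

Suppose $f$ vanishes for $t<t_0$. By [Sa, Theorems 9.7 and 11.5], there is a càdlàg process $(Z_t,W_t)_{t\ge t_0}$ in $\mathbb R^N\times\mathbb R$, with independent increments, such that
$$\mathbb E\,e^{i\xi\cdot(Z_t-Z_s)+i\theta(W_t-W_s)}=\exp\Big(-\int_s^t\big[\psi_r(\xi)-\psi_r(0)+\theta^2\psi_r(0)\big]dr\Big).$$
Extend it by zero to $t<t_0$. Taking $\theta=1$ shows that
$$U(t,s)h(x)=\mathbb E\big[e^{i(W_t-W_s)}h(x+Z_t-Z_s)\big],\qquad t_0\le s\le t.$$
For each sample path, $Sf(t,x)=e^{-iW_t}f(t,x-Z_t)$ defines an invertible isometry of $X$. By Fubini's theorem,
$$G_zf=\mathbb E\big[S^{-1}(\gamma_z*_tSf)\big].$$
Minkowski's inequality completes the proof. ∎

Complex powers of a Lévy symbol are taken with the principal branch, and we set $0^z=0$ for all $z$.

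**Lemma 7.** *For every Lévy symbol $\chi$, every $y\in\mathbb R$ and every $h\in E\cap L^2$,*
$$\|\chi(D)^{iy}h\|_E\le Ce^{2|y|}\|h\|_E,$$
*where $C$ depends only on the $p_i$.*

*Proof.* Apply Lemma 6 with $\psi_t\equiv\chi$, $q=2$, $w=1$, $z=\eta-iy$ and $f=1_{(0,T)}(t)h(x)$. For $0<t<T$,
$$G_zf(t)=\int_0^t\gamma_z(r)e^{-r\chi(D)}h\,dr .$$
As $t\to\infty$, this integral tends to $(\varepsilon+\chi(D))^{-z}h$ in $E$. Dividing the estimate by $T^{1/2}$ and letting $T\to\infty$ gives
$$\|(\varepsilon+\chi(D))^{-\eta+iy}h\|_E\le C\varepsilon^{-\eta}e^{2|y|}\|h\|_E .$$

Uniform multiplier bounds pass to bounded pointwise limits of symbols, by $L^2$ convergence and lower semicontinuity. So we may let $\eta\to0$. The multiplier $\chi/(\varepsilon+\chi)=1-\varepsilon/(\varepsilon+\chi)$ has norm at most $2$ on $E$. Finally, $(\varepsilon+\chi)^{iy}\chi/(\varepsilon+\chi)\to\chi^{iy}$ boundedly as $\varepsilon\to0$. ∎

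*Proof of Theorem 5.* Dividing one factor of $\chi$ by $\Lambda$, we may assume $\Lambda=1$. Fix $\kappa$ with $p^*/2<\kappa<k$, so that $\kappa>1$. Define $p_i^0$ by
$$\frac1{p_i}=\Big(1-\frac1\kappa\Big)\frac1{p_i^0}+\frac1{2\kappa}.$$
Since $\frac1{2\kappa}<\frac1{p_i}<1-\frac1{2\kappa}$, we have $1<p_i^0<\infty$. Let $E_0$ be the mixed-norm space with exponents $p_i^0$, and put
$$X_0=L^q(w;E_0),\qquad X_1=L^q(w;L^2).$$
Then $X$ is the interpolation space between $X_0$ and $X_1$ with parameter $1/\kappa$.

Let $f$ be a step function, meaning a finite linear combination of indicators of bounded boxes in $\mathbb R^{1+N}$. Fix $0<\eta\le1$, put $\chi_t^z=\prod_i(\chi_t^{(i)})^z$, and define
$$T_zf(t)=\chi_t^z(D)\,G_{z+\eta}f(t),\qquad0\le\operatorname{Re}z\le\kappa .$$
Its spatial Fourier transform is
$$\widehat{T_zf}(t,\xi)=\frac{\chi_t^z(\xi)}{\Gamma(z+\eta)}\int_0^\infty r^{z+\eta-1}e^{-\varepsilon r}\,e^{-\int_{t-r}^t\psi_s(\xi)ds}\,\widehat f(t-r,\xi)\,dr. \tag{10}$$
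Write $y=\operatorname{Im}z$. Each factor of $\chi$ has nonnegative real part, so $|\chi_t^z|\le|\chi_t|^{\operatorname{Re}z}e^{l\pi|y|/2}$. Stirling's formula gives $|\Gamma(z+\eta)|^{-1}\le C_ke^{\pi|y|}$, uniformly in $\eta$.

*Analyticity.* By (9), and since $\operatorname{Re}\psi_s\ge0$,
$$(r|\chi_t(\xi)|)^{\operatorname{Re}z}\,\big|e^{-\int_{t-r}^t\psi_s(\xi)ds}\big|\le1$$
throughout the strip. Thus the integrand of (10), including the prefactor, is bounded by $Ce^{C|y|}r^{\eta-1}e^{-\varepsilon r}|\widehat f(t-r,\xi)|$. For every step function $g$, Plancherel's theorem and dominated convergence show that
$$z\mapsto\iint(T_zf)\,g\,w\,dx\,dt$$
is continuous on the closed strip, analytic inside, and $O(e^{C|y|})$.

*The line $\operatorname{Re}z=0$.* Apply Lemma 6 in $X_0$. Then, for each $t$, apply Lemma 7 in $E_0$ to each of the $l$ factors. This gives
$$\|T_{iy}f\|_{X_0}\le C\varepsilon^{-\eta}e^{C|y|}\|f\|_{X_0}.$$

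*The line $\operatorname{Re}z=\kappa$.* Fix $(t,\xi)$ and put $a=|\chi_t(\xi)|$. If $a=0$, then (10) vanishes. Otherwise, (9) and the inequality $r^\eta e^{-\varepsilon r}\le\varepsilon^{-\eta}$ give
$$|\widehat{T_zf}(t,\xi)|\le C\varepsilon^{-\eta}e^{C|y|}\int_0^\infty a\min\{1,(ar)^{\kappa-1-k}\}\,|\widehat f(t-r,\xi)|\,dr .$$
The kernel is nonincreasing in $r$ and has integral $1+1/(k-\kappa)$, whatever the value of $a$. The integral is therefore at most $C\,\mathcal M[\widehat f(\cdot,\xi)](t)$. By Plancherel's theorem and the bound for $\mathcal M$ on $L^q(w;L^2)$,
$$\|T_{\kappa+iy}f\|_{X_1}\le C\varepsilon^{-\eta}e^{C|y|}\|f\|_{X_1}.$$

*Conclusion.* The constants $C$ on both lines are independent of $\varepsilon$, $\eta$ and $N$. Stein's theorem, applied to $e^{(z-1)^2}T_z$ at $z=1$, gives
$$\|\chi_t(D)G_{1+\eta}f\|_X\le C\varepsilon^{-\eta}\|f\|_X .$$
Let $\eta\to0$ and then $\varepsilon\to0$. For each $t$, both limits of $G_{1+\eta}f(t)$ exist in $E$, and the final limit is $Gf(t)$. The continuity of $\chi_t(D):E\to\mathcal S'$, lower semicontinuity and Fatou's lemma give the theorem for step functions.

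A general $f\in X$ supported in $\{t\ge t_0\}$ is the limit in $X$ of step functions $f_j$ supported there. Then $Gf_j(t)\to Gf(t)$ in $E$ for each $t$, and the same limiting argument applies. ∎

## 4. Lévy symbols along a linear flow

Write $\langle h\rangle_I$ for the mean of $h$ over $I$.

**Lemma 8.** *There is a constant $K=K(n)\ge1$ such that, for every real Lévy symbol $\vartheta$, every $\xi\in\mathbb R^N$ and every compact interval $I$ with $\omega|I|\le1$,*
$$\sup_{t\in I}\vartheta(\xi_t)\le\frac K{|I|}\int_I\vartheta(\xi_t)\,dt .$$

*Proof.* Let $\mathcal E$ be the space of solutions on $\mathbb R$ of the constant-coefficient differential equation whose characteristic polynomial is the minimal polynomial of $A$. This space is translation invariant and contains every function $t\mapsto y\cdot\xi_t$.

Let $I'$ be the left half of $I$. We first claim that, for some $K_0=K_0(n)$,
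$$\sup_I|f|\le K_0\langle|f|^2\rangle_{I'}^{1/2},\qquad f\in\mathcal E. \tag{11}$$
If the roots are simple, apply (8) with $\Omega=\{t\in I':|f(t)|^2\le2\langle|f|^2\rangle_{I'}\}$, which has measure at least $|I|/4$. In general, separate the roots by small purely imaginary perturbations, keep the Cauchy data fixed, and pass to the limit in (11).

Next we show that every real $f\in\mathcal E$ satisfies
$$\sup_I(1-\cos f)\le K\langle1-\cos f\rangle_I,\qquad K:=(1+2\sqrt2\,\pi K_0)^2. \tag{12}$$
Put $H=|e^{if}-1|$ and $\bar H=\langle H^2\rangle_I^{1/2}$. Since $H^2=2(1-\cos f)$, we must prove $\sup_IH\le\sqrt K\,\bar H$. If $\sqrt2K_0\bar H\ge1$, this follows from $H\le2$. So assume $\sqrt2K_0\bar H<1$.

For $0\le h\le|I|/2$, put
$$g_h=f(\cdot+h)-f\in\mathcal E,\qquad d(h)=\sup_I|g_h|.$$
Suppose $d(h)\le\pi$. Then, for $t\in I'$,
$$|g_h(t)|\le\frac\pi2\big|e^{ig_h(t)}-1\big|\le\frac\pi2\big(H(t+h)+H(t)\big).$$
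Both $I'$ and $I'+h$ lie in $I$, so (11) gives
$$d(h)\le\sqrt2\,\pi K_0\bar H<\pi. \tag{13}$$
The function $d$ is continuous and $d(0)=0$. By (13) it never takes the value $\pi$. Hence (13) holds for all $h\in[0,|I|/2]$.

Any two points of $I$ are joined by two equal steps of length at most $|I|/2$. So the oscillation of $f$ on $I$ is at most $2\sqrt2\,\pi K_0\bar H$, and
$$\sup_IH\le\inf_IH+\operatorname{osc}_If\le\sqrt K\,\bar H .$$
This proves (12).

Finally, a real Lévy symbol has the form
$$\vartheta(\xi)=c+\sum_i(y_i\cdot\xi)^2+\int(1-\cos y\cdot\xi)\,\nu(dy).$$
Apply (11) to the quadratic terms, noting that $2K_0^2\le K$. Apply (12) to $f(t)=y\cdot\xi_t$ and integrate in $y$. ∎

Now let $\varphi$, $F$ and $m$ be as in Theorem 1. Since $F_r\ge r\varphi(0)\ge r\omega$, Lemma 8 gives
$$F_r(\xi)\le1\quad\Longrightarrow\quad r\omega\le r\varphi(0)\le1\ \text{ and }\ \sup_{-r\le t\le0}\varphi(\xi_t)\le K/r. \tag{14}$$
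In particular, $m\ge\varphi(0)$. If $m(\xi)>0$, then $F_R(\xi)=1$ for $R=1/m(\xi)$, by continuity. If $m(\xi)=0$, then (14) applies for all $r$, so $\varphi(\xi_t)=0$ for all $t\le0$.

**Lemma 9.** *For all $r>0$ and $\xi\in\mathbb R^N$, we have $r\,m(\xi)\le K\max\{1,F_r(\xi)\}^2$.*

*Proof.* We may assume $m(\xi)>0$ and $r>R=1/m(\xi)$, so that $F_r\ge1$. Put $r_1=\min\{r,1/\varphi(0)\}$, with $1/0=\infty$. Then $R\le r_1$ and $\omega r_1\le1$. By Lemma 8,
$$m=\frac{F_R}R\le\sup_{-r_1\le t\le0}\varphi(\xi_t)\le\frac{KF_r}{r_1}.$$
Also $r/r_1=\max\{1,r\varphi(0)\}\le F_r$. Hence $rm\le KF_r^2$. ∎

## 5. Proofs of the estimates

### Proof of Theorem 1(i)

Put $\Phi_th(x)=e^{\tau t}h(e^{tA}x)$. These operators form a group of isometries of $E$. To see this, change variables successively in $x_J,\dots,x_1$, using that $e^{tA}$ is block lower triangular with diagonal blocks $e^{tA_{ii}}$.

If $u(t)=\Phi_t\tilde u(t)$, then $Yu=\Phi_t\partial_t\tilde u$. Also $\sigma(D)\Phi_t=\Phi_t\,\sigma(e^{tA^*}D)$ for any symbol $\sigma$. Put
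$$\tilde\psi_t(\xi)=\psi_t(\xi_t),\qquad\tilde\chi_t(\xi)=\chi_t(\xi_t),\qquad\tilde f(t)=\Phi_{-t}f(t).$$
The family $\tilde\psi$ is admissible by (6), and $\tilde\chi\in\mathcal P_l$. The equation $Yu+\psi_t(D)u=f$ becomes
$$\partial_t\tilde u+\tilde\psi_t(D)\tilde u=\tilde f .$$
By definition, the *mild solution* is given by $\tilde u=G\tilde f$, where $G$ is built from $\tilde\psi$. Every $u\in C_c^\infty$ is the mild solution for its own right-hand side, as one sees by solving the ordinary differential equation for its spatial Fourier transform. So it suffices to verify (9) for $\tilde\psi$ and $\tilde\chi$.

We have $|\tilde\chi_t(\xi)|\le m(\xi_t)$ and
$$\int_{t-r}^t\operatorname{Re}\tilde\psi_s(\xi)\,ds\ge\delta F_r(\xi_t).$$
By Lemma 9, the left side of (9) is at most
$$K^k\sup_{F\ge0}\max\{1,F\}^{2k}e^{-\delta F}\le K^k(2k/\delta)^{2k}.$$
Theorem 5, with $k=p^*$ and $\Lambda=4Kk^2\delta^{-2}$, gives (4). ∎

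### Proof of Theorem 1(ii)

The bound $\varphi\le Km$ follows from (14). Define
$$\Theta(\xi)=\int_0^\infty\big(1-e^{-F_r(\xi)}\big)\,r^{-3/2}\,dr .$$
Each $1-e^{-F_r}$ is a real Lévy symbol. As $r\to0$, we have $F_r=O(r)$ locally uniformly in $\xi$. So $\Theta$ is finite and continuous, and hence it is a real Lévy symbol.

If $m(\xi)=0$, then $\Theta(\xi)=0$. Otherwise put $R=1/m(\xi)$. By (14), $F_r\le Kr/R$ for $r\le R$, while $F_r\ge1$ for $r\ge R$. Therefore
$$2(1-e^{-1})R^{-1/2}\le\Theta(\xi)\le(2K+2)R^{-1/2},$$
and so $m\le\Theta^2\le(2K+2)^2m$. ∎

### Proof of Proposition 2

For $f\in\mathcal E$ and $r\rho\le1$,
$$\sup_{[-r,0]}|f|\asymp_n\max_{j<n}r^j|f^{(j)}(0)|.$$
Indeed, rescale to $r=1$. The roots then range over the closed unit polydisc, and the normalized Cauchy data over a compact set. On this compact parameter set the left side is continuous and positive.

Apply this to $f(t)=e\cdot B^*\xi_t$ and take the supremum over unit vectors $e$. With $b_j=|B^*A^{*j}\xi|$, we obtain
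$$M(r):=\sup_{-r\le t\le0}|B^*\xi_t|\asymp_n\max_{j<n}r^jb_j,\qquad r\rho\le1. \tag{15}$$
Since $\omega\le\rho$ and $\alpha\le2$, Lemma 8 now gives
$$F_r(\xi)\asymp_n\lambda r+\max_{j<n}\big(rb_j^{\alpha_j}\big)^{1+j\alpha},\qquad r\rho\le1. \tag{16}$$

If $m(\xi)=0$, then $F_r(\xi)\equiv0$, so $\lambda$ and all the $b_j$ vanish. Otherwise use (16) at $r=1/m(\xi)$, which is allowed because $m\ge\lambda\ge\rho$. The left side equals $1$, and the exponents $1+j\alpha$ lie in $[1,2n]$. Hence $r\max\{\lambda,\max_jb_j^{\alpha_j}\}\asymp_n1$, as claimed. ∎

### Proof of Corollary 3

Suppose $\lambda\ge0$, $\lambda+\operatorname{Re}\psi\ge\delta\varphi$ and $\varphi(0)\ge\omega$. Let $\chi$ be a Lévy symbol with $|\chi|\le m$. As in [HMP], apply (4) to $u=h(t/T)v(x)$, where $0\ne h\in C_c^\infty(\mathbb R)$, with $\psi_t=\lambda+\psi$, $q=p$ and $w=1$. Dividing by $T^{1/p}$ and letting $T\to\infty$ gives
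$$\|\chi(D)v\|_p\le C(n,p)\,\delta^{-2}\|(\mathcal L+\tau-\lambda)v\|_p. \tag{17}$$

(a) Take $\lambda=\omega$, $\delta=1$ and $\varphi=\omega+\operatorname{Re}\psi$, and use $\varphi\le Km$.

(b) Take $\lambda=\lambda_0+\rho$ and $\varphi=\rho+|B^*\xi|^\alpha$. Each $|B^*A^{*j}\xi|^{\alpha_j}$ is a Lévy symbol, and Proposition 2 bounds it by $C_nm$.

(c) Take $\lambda=1+\lambda_0+\rho$ and $\varphi=1+\rho+|B^*\xi|^\alpha$. The map $\xi\mapsto(B^*A^{*i}\xi)_{i\le j}$ has kernel $V_j^\perp$, so $|\Pi\xi|\le C\max_{i\le j}b_i$. For $i\le j$ we have $b_i^{\alpha_j}\le1+b_i^{\alpha_i}$. Proposition 2 therefore gives $|\Pi\xi|^{\alpha_j}\le Cm$.

(d) Take $\lambda=1+\rho$, $\delta=1$ and $\varphi=\lambda+\log(1+|B^*\xi|^2)$. Put $R=1/m(\xi)\le1/(1+\rho)$. By (14), $\log(1+M(R)^2)\le Km$. By the Kalman condition and (15),
$$|\xi|\le C\max_{j<n}b_j\le Cm^{n-1}M(R).$$
Since $m\ge1$, it follows that $\log(1+|\xi|^2)\le Cm$. ∎

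**Recovering (1).** In the setting of [HMP], let $B$ be the embedding of the first block. Then $\rho=\tau=0$, and $\psi\ge\delta|B^*\xi|^\alpha$ with $\delta$ determined by the lower ellipticity constants. If $\xi^{(j+1)}$ denotes the $(j+1)$-st block of $\xi$, then
$$B^*A^{*j}\xi=(A_{j+1,j}\cdots A_{2,1})^*\xi^{(j+1)},$$
and the matrix on the right is injective. Proposition 2 and (17), with $\lambda=0$, give (1). The constant now depends only on $n$, $p$, $\delta$ and the least singular values of these matrices.

## 6. Sharpness

**Lemma 10.** *Let $\psi$ be a Lévy symbol and let $\chi$ be a finite product of Lévy symbols. If (5) holds with $w=1$, then for all $\xi\in\mathbb R^N$ and $g\in C_c^1(\mathbb R)$,*
$$\|\chi(\xi_t)g\|_{L^q(dt)}\le C_0\|g'+\psi(\xi_t)g\|_{L^q(dt)}. \tag{18}$$

*Proof.* By approximation we may take $g$ smooth. Choose $\zeta\in C_c^\infty(\mathbb R^N)$ with $\|\zeta\|_E=1$, and put $\zeta_t=\Phi_t\zeta$, so that $\|\zeta_t\|_E=1$. Let
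$$u_\varepsilon(t,x)=g(t)e^{i\xi_t\cdot x}\zeta_t(\varepsilon x).$$
Then $Yu_\varepsilon=g'(t)e^{i\xi_t\cdot x}\zeta_t(\varepsilon x)$. For $\sigma\in\{\chi,\psi\}$,
$$\sigma(D)u_\varepsilon=g(t)e^{i\xi_t\cdot x}\,\big[\sigma(\xi_t+\varepsilon D)\zeta_t\big](\varepsilon x).$$
The representation (7) of $\sigma$ gives
$$\sigma(\xi_t+\varepsilon D)\zeta_t=\int e^{-i\xi_t\cdot y}\,b(y)\,\big[(1+|\xi_t+\varepsilon D|^2)^{2l}\zeta_t\big](\cdot-\varepsilon y)\,dy .$$
As $\varepsilon\to0$, this converges in $E$ to $\sigma(\xi_t)\zeta_t$, boundedly for $t\in\operatorname{supp}g$. The dilation $x\mapsto\varepsilon x$ multiplies both sides of (5) by the same factor. Cancel it and let $\varepsilon\to0$. ∎

### Proof of Theorem 1(iii)

Fix $\xi$ with $\vartheta(\xi)>0$, and fix $r>0$ with $F_r(\xi)\le1$. Put $I=[-r,0]$ and $S=\sup_I\vartheta(\xi_t)\ge\vartheta(\xi)$. By (14), $\omega|I|\le1$ and $\varphi(\xi_t)\le K/r$ on $I$. By Lemma 8, the mean of $\vartheta(\xi_t)$ over $I$ is at least $S/K$. Hence
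$$\big|\{t\in I:\vartheta(\xi_t)\ge S/(2K)\}\big|\ge r/(2K).$$

Choose $h\in C_c^\infty(-1,0)$, depending only on $K$, with $0\le h\le1$ and with $h=1$ outside a subset of $(-1,0)$ of measure at most $1/(4K)$. Apply (18) to
$$g(t)=h(t/r)\exp\Big(-i\int_0^t\operatorname{Im}\psi(\xi_s)\,ds\Big).$$
The phase cancels $\operatorname{Im}\psi$, so $|g'+\psi(\xi_t)g|\le(\|h'\|_\infty+K)/r$ on $I$. We obtain
$$\Big(\frac S{2K}\Big)^a\Big(\frac r{4K}\Big)^{1/q}\le C_0\,\frac{\|h'\|_\infty+K}r\,r^{1/q}.$$
Thus $\chi(\xi)\le S^a\le C(n,a)C_0/r$. Taking the infimum over all such $r$ completes the proof. ∎

### Proof of Proposition 4

Let $V\ge0$ be continuous, not identically zero, and integrable near $-\infty$. We claim that no inequality
$$\|Vg\|_q\le C_0\|g'+Vg\|_q,\qquad g\in C_c^1(\mathbb R), \tag{19}$$
can hold. Take $h\in C_c^\infty(\mathbb R)$ with $h(0)=1$, and put $g_T(t)=h(t/T)\exp(-\int_{-\infty}^tV)$. As $T\to\infty$,
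$$\|g_T'+Vg_T\|_q\le T^{1/q-1}\|h'\|_q\to0,$$
whereas $\liminf\|Vg_T\|_q>0$ by Fatou's lemma. This proves the claim.

(a) Choose a real $\xi\ne0$ in the unstable subspace of $A^*$. Then $V(t)=|B^*\xi_t|^\alpha$ decays exponentially at $-\infty$. By the Kalman condition it is not identically zero. By Lemma 10, (5) would imply (19), so (5) fails.

If $\operatorname{tr}A=0$ and the spectrum is not purely imaginary, then some eigenvalue has positive real part. If the spectrum is purely imaginary, then (5) holds by Theorem 1(i) and (ii).

(b) Let $Ae_j=e_{j+1}$ for $j<N$, let $Ae_N=0$, and let $B=e_1$. As $\xi$ varies, $t\mapsto B^*\xi_t$ runs through all real polynomials of degree less than $N$. By Lemma 10, a constant independent of $N$ would give (19) for $V=|P|^\alpha$, for every real polynomial $P$. Approximating $e^{t/\alpha}$ uniformly on $\operatorname{supp}g$ by polynomials, we would obtain (19) for $V(t)=e^t$. This contradicts the claim. ∎
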